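# THE CAMASSA–HOLM APPROXIMATION OF THE IMPROVED BOUSSINESQ EQUATION AND OF NONLOCAL WAVE EQUATIONS ON THE OPTIMAL TIME SCALE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Camassa–Holm equation is known to approximate right-going solutions of the improved Boussinesq equation with error $O((\epsilon^2+\delta^4)t)$ for times of order $1/\epsilon$, where $\epsilon$ and $\delta$ measure nonlinearity and dispersion. For $\epsilon=O(\delta^2)$ and smooth integrable data of any size, we prove that this estimate persists until $t$ is of order $(\epsilon^2+\delta^4)^{-1}$. A lower bound shows that both the rate and the time scale are optimal. The main tool is a bound, linear in time, for the Korteweg–de Vries flow linearized about an arbitrary smooth Sobolev solution. The results extend to a class of nonlocal wave equations and to the Benjamin–Bona–Mahony and Korteweg–de Vries approximations.

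## 1. Introduction

We determine for how long the right-going solutions of the improved Boussinesq (IB) equation
$$u_{tt}-u_{xx}-\delta^2u_{xxtt}-\epsilon(u^2)_{xx}=0\tag{1.1}$$
and of the nonlocal wave equation
$$u_{tt}=\beta_\delta*(u+\epsilon u^2)_{xx},\qquad \beta_\delta(x)=\delta^{-1}\beta(x/\delta),\tag{1.2}$$
stay close to those of the Camassa–Holm (CH) equation
$$w_t+w_x+\epsilon ww_x-\tfrac34\delta^2w_{xxx}-\tfrac54\delta^2w_{xxt}-\tfrac34\epsilon\delta^2(2w_xw_{xx}+ww_{xxx})=0.\tag{1.3}$$
The functions are real, $x\in\mathbb R$, and the initial conditions are
$$u(0)=w(0)=w_0,\qquad u_t(0)=w_t(0).\tag{1.4}$$

Erbay, Erbay and Erkip [8] proved that, for $w_0\in H^{s+6}$, $s>1/2$ and $0<\epsilon\le\delta\le\delta_1$,
$$\|u(t)-w(t)\|_{H^s}\le C(\epsilon^2+\delta^4)t\tag{1.5}$$
on an interval $0\le t\le T/\epsilon$. Their analysis was extended to two-way propagation in [9] and to the double dispersion equation in [10]. Estimates of this form go back to the comparison of the Korteweg–de Vries (KdV) and Benjamin–Bona–Mahony (BBM) equations in [3].

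When $\epsilon=\delta^2$, the right side of (1.5) is small for all $t\ll\epsilon^{-2}$, but Gronwall's inequality introduces a factor $e^{C\epsilon t}$. For general data, the longest intervals of validity known to us in such long-wave problems have length $c\,\epsilon^{-1}\log(1/\epsilon)$. They are due to Khan and Pelinovsky [17] and Hong and Jang [15] for lattices, and to Hong and Jang [14] for the good Boussinesq equation. Harrop-Griffiths [13] treats the latter equation at optimal regularity for times $O(1/\epsilon)$.

We prove that, for $\epsilon\le M\delta^2$ with any fixed $M$, and for smooth integrable data, (1.5) holds on
$$0\le t\le T/(\epsilon^2+\delta^4).$$
For $\epsilon=\delta^2$ this replaces $\epsilon^{-1}$ by $\epsilon^{-2}$. No smallness or spectral assumption is made on $w_0$. We also show that the error can be of order one at the end of this interval (Theorem 5.2). For $\delta^2\le\epsilon\ll\delta^{4/3}$ we obtain convergence in $L^2$ on intervals much longer than $1/\epsilon$ (Corollary 5.3). We use more derivatives of the data than [8], and we do not optimize their number.

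The paper is organized as follows. Section 2 bounds the solutions on the long interval, using the KdV integrals, a modified energy as in [16], and a variant of Alinhac's ghost weight [1]. Section 3 computes the residual term and simplifies it by Kodama's normal form [18], which was applied to related problems in [2, 11]. Section 4 contains the estimate for the linearized KdV equation. It starts from the squared eigenfunction expansion of Sachs [20] and uses Carleman's method [5]. Section 5 proves the main theorem. Sections 6 and 7 treat (1.2) and the BBM and KdV approximations.

We write $\partial=\partial_x$, $D=-i\partial$ and $\langle x\rangle=(1+x^2)^{1/2}$. The $L^2$ norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_m$ is the $H^m$ norm. Sobolev indices are integers. The symbol $O_m(A)$ denotes a function whose $H^m$ norm is $\lesssim A$.

We use the following classical facts [4, 19] about the equation
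$$q_\tau=X_3(q):=-q_{xxx}+6qq_x.$$

- Its flow $S_\tau$ is global on $H^m$, $m\ge2$, and on the Schwartz class. For smooth data its derivative $dS_\tau$ is the linearized flow.
- It has conserved densities $\rho_j=(\partial^jq)^2+\cdots$. The omitted monomials have $d\ge3$ factors of order less than $j$, and $2(j+2-d)$ derivatives in all. The monomials of the fluxes have $d\ge2$ factors of order at most $j+2$, and $2(j+3-d)$ derivatives.
- If $|\int\rho_j|\lesssim A^2\lesssim1$ for all $j\le m$, then $\|q\|_m\lesssim A$, by induction and the Gagliardo–Nirenberg inequality.
- The differential polynomials $X_5=\partial^5q-10qq'''-20q'q''+30q^2q'$ and $X_7=\partial^7q+(\text{nonlinear terms})$ of the KdV hierarchy satisfy $dS_\tau(q)X_j(q)=X_j(S_\tau q)$.

## 2. Uniform Estimates for the Solutions

Put $h=\delta^2$. Multiplying $u$ and $w$ by $\epsilon/\delta^2$ reduces the problem to $\epsilon=h$, which we assume until Theorem 5.2. We also take $w_0$ in the Schwartz class, with $A:=\|w_0\|_N\le R$. Implicit constants depend on $R$ and the Sobolev indices, but not on $h$, $A$ or $t$. In each statement, $N$ is sufficiently large in terms of the other indices.

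Let $\Sigma^d$ be the class of smooth, real, even symbols with $|p^{(j)}(\eta)|\lesssim\langle\eta\rangle^{d-j}$ for all $j$. The phase velocities of the two equations are
$$k_{IB}=(1+\eta^2)^{-1/2},\qquad k_{CH}=\frac{1+\frac34\eta^2}{1+\frac54\eta^2}.$$
Both satisfy
$$k\in\Sigma^0,\qquad k=1-\tfrac12\eta^2+k_4\eta^4+O(\eta^6),\qquad \sup_{|\eta|\ge\eta_0}|(\eta k)'|<1\ \text{ for every }\eta_0>0,\tag{2.1}$$
with $k_4=3/8$ and $k_4=5/8$, respectively. Let $K=k(\delta D)$ and $\Omega=K\partial=i\omega(D)$. Writing $p$ for $p(\delta D)$, we have
$$\Omega=\partial+h\partial^3p_1=\partial+\tfrac h2\partial^3+h^2\partial^5p_2,\qquad p_1,p_2\in\Sigma^{-2}.$$

With $\mathcal Q=(1-\frac54h\partial^2)^{-1}$, the CH equation reads
$$w_t+\Omega(w+\tfrac h2w^2)+\tfrac38h^2\mathcal Q\partial(w_x^2)=0.\tag{2.2}$$
For this equation we set $a=w$, $b=0$ and $c=1+hw$.

We write the IB equation as $u_t=-\Omega v$, $v_t=-\Omega(u+hu^2)$, and introduce
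$$c=\sqrt{1+2hu},\qquad F=\frac{c^3-1}{3h},\qquad a=\frac{F+v}2,\qquad b=\frac{F-v}2.$$
Then $F=a+b$ and $c=1+hF+h^2c_2$, where $c_2=c_2(F)=-F^2+O(hF^3)$. A direct computation gives
$$a_t+c\Omega a=-G,\qquad b_t-c\Omega b=G,\qquad G=\tfrac12[K,c]F_x=h\mathcal B(F,F)+\tfrac{h^2}2[K,c_2]F_x,\tag{2.3}$$
where $4\mathcal B(f,g)=\Omega(fg)-f\Omega g-g\Omega f$. The bilinear maps $\mathcal B(f,g)$ and $[K,f]g_x$ have symbols of size $O(\min(|\xi_1|,|\xi_2|))$. They are therefore uniformly bounded from $H^2\times L^2$ to $L^2$, and from $H^j\times H^j$ to $H^j$ for $j\ge2$.

By (1.4) and (2.2), for any fixed $n$,
$$v(0)=w_0+\tfrac h2w_0^2+h^2\big(\tfrac38(w_0')^2+\partial\, O_{n+1}(A)\big).\tag{2.4}$$
In particular $b(0)=O_n(h^2A)$.

Define $\mathcal P=a_t+a_x+h(aa_x+\frac12a_{xxx})$. For the IB equation,
$$\mathcal P=h^2\mathcal P_0-h\mathcal P_1-h^2c_2\Omega a-\tfrac{h^2}2[K,c_2]F_x,\tag{2.5}$$
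$$\mathcal P_0=-\partial^5p_2a-\tfrac12a\,\partial^3p_1a-\tfrac14\partial^3p_1(a^2),\qquad \mathcal P_1=b\,\Omega a+\mathcal B(b,2a+b).$$
For the CH equation,
$$\mathcal P=h^2\mathcal P_0,\qquad \mathcal P_0=-\partial^5p_2a-\tfrac12\partial^3p_1(a^2)-\tfrac38\mathcal Q\partial(a_x^2).\tag{2.6}$$
The equation $\mathcal P=0$ is a rescaled KdV equation. We denote its densities, which do not depend on $h$, again by $\rho_j=(\partial^ja)^2+\cdots$.

**Lemma 2.1.** *Let $n\ge4$, $d\ge3$, $p\in\Sigma^{-2}$ and $f=\partial^na$. Evaluate at $(a,\dots,a)$ the $d$-linear form whose symbol on $\sum\xi_l=0$ is*
$$\prod_l(i\xi_l)^{\alpha_l}\;p\Big(\delta\sum_{l\in I}\xi_l\Big),\qquad L=\sum\alpha_l\ \text{ odd}.$$

*(i) If $L\le2n+1$, the result is $O(\|a\|_n^d)$.*

*(ii) If $d=3$, $L=2n+3$, $I=\{l\}$ and $\alpha_l\ge3$, the result is $\langle a_xf,\partial^2p_*f\rangle+O(\|a\|_n^3)$, for some $p_*\in\Sigma^{-2}$ independent of $\delta$.*

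*Proof.* Symmetrize the symbol, and let $\xi_1,\xi_2$ be the two largest frequencies. Put $\xi=(\xi_1-\xi_2)/2$ and $\zeta=(\xi_3,\dots,\xi_d)$. A symbol of size $\langle\xi_1\rangle^n\langle\xi_2\rangle^n\langle\zeta\rangle^3$ contributes $O(\|a\|_n^d)$. So only the region $|\xi|\gg\langle\zeta\rangle$ matters.

Each term, once symmetrized in $\xi_1,\xi_2$, is even in $\xi$ and hence odd in $\zeta$. If $I$ contains both or neither of the indices $1,2$, treat $p$ as a bounded factor. In all other factors, each $\zeta$-derivative gains $|\xi|^{-1}$. Thus the term is $O(|\zeta||\xi|^{L-1})$, which proves (i).

In (ii), the terms containing $p(\delta\xi_3)$ are $O(|\xi|^{2n}|\zeta|^3)$ because $\alpha_l\ge3$. By Taylor's formula, the others add up to $i\zeta\xi^{2n+2}\tilde p(\delta\xi)+O(|\xi|^{2n}|\zeta|^3)$, where $\tilde p$ is a combination of $p$ and $\eta p'$. For the form $\langle a_xf,\partial^2p_*f\rangle$ one finds $\tilde p=-p_*/3$. This determines $p_*$. ∎

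**Proposition 2.2.** *Let $m\ge25$ and $n=m+24$. There are $T\in(0,1]$ and $\delta_1>0$ such that, for $\delta\le\delta_1$, the solutions of both equations exist on $[0,Th^{-2}]$ and satisfy*
$$\|a\|_n+\|b\|_n\lesssim A,\qquad \|b\|_m\lesssim h^2A.$$

*Proof.* The system for $(u,v)$ is an ordinary differential equation in $H^n\times H^n$, and (2.2) is locally well posed [6]. It therefore suffices to assume
$$\|a\|_n+\|b\|_n\le C_0A,\qquad\|b\|_{m+8}\le hA\tag{2.7}$$
on an initial subinterval and to improve these bounds. Until the last paragraph, constants may depend on $C_0$. Note that (2.7) gives $\mathcal P=O_{m+8}(h^2A)$. For the CH equation only Step 4 is needed.

*Step 1: a weight moving with $a$.* Choose positive constants $\gamma_j$, in decreasing order of $j$, so that pointwise
$$\rho:=\sum_{j\le m+7}\gamma_j\rho_j\approx\sum_{j\le m+7}(\partial^ja)^2.$$
Let $\mu=\langle\cdot\rangle^{-2}*\rho$ and $\Phi=1+\int_{-\infty}^x\mu$. Then
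$$1\le\Phi\lesssim1,\qquad|\mu'|\le\mu,\qquad\mu(y)\le2\langle x-y\rangle^2\mu(x),\qquad|\partial^ja|\lesssim\sqrt\mu\quad(j\le m+6).$$

We have $\rho_t+\rho_x=h\partial(\text{flux})+O_{L^1}(h^2)$. Every monomial of the flux has a factor of order at most $m+7$, except $(\partial^{m+8}a)^2$, which we integrate by parts once. The Cauchy–Schwarz inequality gives $|\Phi_t+\mu|\lesssim h\sqrt\mu+h^2$. Since $F_t=-c\Omega(a-b)$, the same bound holds for $c_t$. Hence
$$|(\Phi/c)_t+\mu|\lesssim h\sqrt\mu+h^2.\tag{2.8}$$

Let $\varkappa$ and $\varkappa_p$ be the convolution kernels of $\Omega$ and of $p(\delta D)$, $p\in\Sigma^0$. By scaling, $x^2\langle x\rangle^2\varkappa$ and $x\varkappa_p$ have $L^1$ norm $O(\delta)$. The operator $[\Omega,\phi]-\phi'\omega'(D)$ has kernel
$$\varkappa(x-y)\big(\phi(y)-\phi(x)-(y-x)\phi'(x)\big),$$
and the kernel of $\mu^{\pm1/2}p\,\mu^{\mp1/2}-p$ is $O(|x-y||\varkappa_p(x-y)|)$. Schur's test has two consequences, both trivial if $\mu\equiv0$. The first is
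$$\langle[\Omega,\Phi]\chi,\chi\rangle=\langle\omega'(D)\sqrt\mu\chi,\sqrt\mu\chi\rangle+O(\delta)\|\sqrt\mu\chi\|^2.\tag{2.9}$$
For the second, put $\|\chi\|_\mu=\|\sqrt\mu\chi\|+h\|\chi\|$. Let $\phi=\partial^ia$ with $i\le m$, so that $|\Omega\phi|\lesssim\sqrt\mu+h$. If $\mathcal L\chi$ is any of $\phi K\chi$, $\chi\Omega\phi$, $\mathcal B(\phi,\chi)$, then
$$|\langle\mathcal L\chi,\tilde\chi\rangle|\lesssim\min\big(\|\chi\|_\mu\|\tilde\chi\|,\ \|\chi\|\|\tilde\chi\|_\mu\big).\tag{2.10}$$

By (2.1), $\inf\omega'>-1$ uniformly in $\delta$. If $\chi_t-c\Omega\chi=g$, then (2.8) and (2.9) give, for some $c_0>0$,
$$\frac d{dt}\int\frac\Phi c\chi^2+c_0\|\chi\|_\mu^2\le Ch^2\|\chi\|^2+2\Big\langle g,\frac\Phi c\chi\Big\rangle.\tag{2.11}$$

*Step 2: high derivatives of $b$.* Take $\chi=\partial^jb$ with $j\le n$. Up to $O_0(h^2A)$, the function $g$ is a combination of the terms $h\,\partial^iF\,K\partial^{j-i+1}b$, $1\le i\le j$, and $h\mathcal B(\partial^iF,\partial^{j-i}F)$. Expand $F=a+b$. In each term one factor has order at most $m$. If that factor comes from $b$, the term is $O_0(h^2A)$. If it comes from $a$, (2.10) applies.

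The last term of (2.11) is thus $O(hA\|\chi\|_\mu)$. With $\mathcal D=\sum_{j\le n}\|\partial^jb\|_\mu$, we obtain
$$\|b(t)\|_n^2+\int_0^t\mathcal D^2\lesssim(h^4+T)A^2.\tag{2.12}$$

*Step 3: low derivatives of $b$.* The leading terms of $G$ and of $(\partial_t-c\Omega)a_x^2$ are $\frac34h^2a_xa_{xx}$ and $-4a_xa_{xx}$. Put
$$\tilde b=b+\tfrac3{16}h^2a_x^2,\qquad \mathsf b=\|\tilde b\|_m+h^2A.$$
Expanding one order further and using (2.7), we get
$$\tilde b_t-c\Omega\tilde b=2h\mathcal B(a,\tilde b)+h^3P+O_m(h^2\mathsf b),$$
where $P$ is a polynomial in $a,\dots,\partial^4a$ without constant or linear terms. For $j\le m$ we have $|\partial^jP|\lesssim\sqrt\mu\sum_{i\le m+4}|\partial^ia|$.

Take $\chi=\partial^j\tilde b$ with $j\le m$. By (2.10), the last term of (2.11) is $O(h\mathsf b\|\chi\|_\mu)$. The sum of these energies therefore has derivative at most $Ch^2\mathsf b^2$. Gronwall's inequality gives $\|b\|_m\lesssim h^2A$, and interpolation with (2.7) gives $\|b\|_{m+8}\lesssim h^{4/3}A$.

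*Step 4: the KdV integrals of $a$.* Let $E_j=\int\rho_j(a)$ for $j\le n$, so that $\dot E_j=dE_j[\mathcal P]$. Let $f=\partial^na$. As in Step 2,
$$\partial^j\mathcal P_1=b\,\Omega\partial^ja+O_0(\mathcal D+hA).$$
Also $\langle(hb+h^2c_2)\Omega f,f\rangle=O(h^2A^2)$, because $\Omega$ is skew and $\|[\Omega,\phi]\|_{L^2\to L^2}\lesssim\|\phi\|_2$. Hence
$$\dot E_j=h^2dE_j[\mathcal P_0]+O(hA\mathcal D+h^2A^2),$$
with $\mathcal D=0$ for the CH equation.

The expression $dE_j[\mathcal P_0]$ is a sum of forms as in Lemma 2.1, with $L=2j+9-2d$. Its quadratic part vanishes by skewness. By the lemma it is $O(A^2)$, apart from a term $\langle a_xf,\partial^2p_*f\rangle$ when $j=n$. To remove that term, let
$$p^\sharp=\frac{\eta^2p_*}{(\eta k)'-1},\qquad \mathcal C=\langle af,p^\sharp f\rangle.$$
By (2.1), $p^\sharp\in\Sigma^0$.

We have $a_t+\Omega a=O_{L^\infty}(h)$ and $f_t+\Omega f=-(c-1)\Omega f+O_0(hA)$. The right sides contribute
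$$-2\langle a(c-1)f,p^\sharp\Omega f\rangle+O(hA^2)=O(hA^2)$$
to $\dot{\mathcal C}$, since commutators gain one derivative and $p^\sharp\Omega$ is skew. For the linear terms we use
$$\omega(\xi-\tfrac\zeta2)-\omega(\xi+\tfrac\zeta2)+\omega(\zeta)=\zeta(1-\omega'(\xi))+O(h|\zeta|^3),$$
and the fact that, for $p\in\Sigma^0$, the mean of the two values $p(\delta(\xi\pm\zeta/2))$ is $p(\delta\xi)+O(h\zeta^2)$. This yields
$$\dot{\mathcal C}=\langle a_xf,(\omega'(D)-1)p^\sharp f\rangle+O(hA^2)=-h\langle a_xf,\partial^2p_*f\rangle+O(hA^2).$$
So $E_n+h\mathcal C$, and each $E_j$ with $j<n$, has derivative $O(hA\mathcal D+h^2A^2)$. By (2.12),
$$|E_j(t)-E_j(0)|\lesssim(h+\sqrt T)A^2,\qquad j\le n.$$

Now take $T$ and $h$ small in terms of $C_0$. Then $|E_j(t)-E_j(0)|\le A^2$, $\|b\|_n\le A$ and $\|b\|_{m+8}\le hA/2$. It follows that $\|a\|_n\le C_1A$ with $C_1$ independent of $C_0$. The choice $C_0=C_1+2$ improves (2.7). ∎

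## 3. Estimates for the Residual Term

We measure residual terms in the norm
$$\|f\|_{Z^m}=\inf\{\|f_1\|_{W^{m,1}}+\|f_2\|_m:\ f=f_1+h\partial f_2\}.$$
Products satisfy $\|fg\|_{Z^m}\lesssim\|f\|_m\|g\|_m$. For either equation, put
$$\tau=ht/2,\qquad V(x,\tau)=-\tfrac13a(x+t,t),\qquad q_0=-\tfrac13w_0.$$
In this section $0\le\tau\le T/(2h)$, and Proposition 2.2 is used with indices much larger than $m$.

**Lemma 3.1.** *We have $\|V(0)-q_0\|_{Z^m}\lesssim hA$ and*
$$V_\tau=X_3(V)+hY(V)+h^2(\alpha\,\partial^7V+\mathcal E),\qquad\|\mathcal E\|_{Z^m}\lesssim A,\tag{3.1}$$
*where $Y(V)=-2k_4\partial^5V+\alpha_1VV'''+\alpha_2V'V''+\alpha_3V^2V'$ and $\alpha,\alpha_1,\alpha_2,\alpha_3$ are constants.*

*Proof.* The first bound follows from (2.4). By definition, $V_\tau=X_3(V)-\frac2{3h}\mathcal P$.

Every $p\in\Sigma^0$ can be written $p(\delta D)=p(0)+h\partial^2\tilde p(\delta D)$ with $\tilde p\in\Sigma^{-2}$. Apply this twice. If $g$ is a product of two functions bounded in high Sobolev norms, then $pg=p(0)g+O_{Z^m}(h)$. Likewise,
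$$\partial^5p_2a=k_4\partial^5a+h\tilde p_2(0)\partial^7a+O_{Z^m}(hA).$$
This expands $\mathcal P_0$ in (2.5) and (2.6). By Proposition 2.2, the remaining terms satisfy
$$\mathcal P_1=O_{Z^m}(h^2A),\qquad c_2\Omega a=-a^2a_x+O_{Z^m}(hA),\qquad[K,c_2]F_x=O_{Z^m}(hA).\qquad∎$$

The next lemma is Kodama's normal form. We realize its nonlocal part as an exact change of variable, so that the residual does not grow with time.

**Lemma 3.2.** *Let $B=A+\|w_0\|_{W^{N,1}}$. There is a function $W=O_m(A)$ such that*
$$W_\tau=X_3(W)-2k_4hX_5(W)+h^2\alpha X_7(W)+O_{Z^m}(h^2A),\tag{3.2}$$
$$\|W-V\|_m\lesssim hA(1+B+A\tau),\qquad\|W(0)-q_0\|_{Z^m}\lesssim hB(1+B).\tag{3.3}$$

*Proof.* Use Lemma 3.1 with a larger index. Each of $V(0)$ and $V_\tau$ is an integrable function plus the derivative of a Sobolev function, so $\varphi=\int_{-\infty}^xV$ is defined. Write $\mathcal E=f_1+h\partial f_2$ and $\vartheta=\int_{-\infty}^xf_1$. Since $Y(V)$ is a total derivative,
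$$\varphi_\tau=-V_{xx}+3V^2+O_{m+2}(hA)+h^2\vartheta,\qquad\|\varphi\|_{L^\infty}\lesssim B+A\tau.$$

Set $y=x+h\gamma\varphi$ and $\tilde V(y,\tau)=V(x,\tau)$. Then
$$\partial_x=(1+h\gamma\tilde V)\partial_y,\qquad\tilde V_\tau=V_\tau-h\gamma\varphi_\tau\tilde V_y.$$
By the chain and product rules, this change of variable is bounded on $H^m$, $W^{m,1}$ and $Z^m$. Also $h\vartheta\tilde V_y=h\partial_y(\vartheta\tilde V)-h\vartheta_y\tilde V$ is $O_{Z^m}(A)$.

Put $W=\tilde V+h(\gamma_1\tilde V^2+\gamma_2\tilde V_{yy})$. Both substitutions leave the linear part of (3.1) unchanged. The other new terms of order $h^2$ are products. The term of order $h$ becomes
$$Y(W)+3\gamma(W^2W'-WW'''-W'W'')+6\gamma_1(W'W''-W^2W')+12\gamma_2W'W''.$$
Choosing $\gamma,\gamma_1,\gamma_2$ in turn makes this equal to $-2k_4X_5(W)$. Since $X_7(W)-\partial^7W$ is a sum of products, (3.2) follows.

Let $x_\theta$ be the inverse of $x\mapsto x+\theta h\gamma\varphi$, for $0\le\theta\le1$. Then
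$$\partial_\theta(f\circ x_\theta)=-h\gamma\Big(\frac{\varphi f'}{1+\theta h\gamma V}\Big)\circ x_\theta.$$
Hence $\|f\circ x_1-f\|_m\lesssim h(A+\|\varphi\|_{L^\infty})\|f\|_{m+1}$, and the same inequality holds for the $Z^m$ and $Z^{m+1}$ norms. As $\|V(0)\|_{Z^{m+2}}\lesssim B$, this gives (3.3). ∎

## 4. Estimates for the Linearized KdV Equation

This section is independent of the previous two. Here $t\ge0$ is the KdV time, $q(t)=S_tq_0$, and $dS_t(q_0)$ is the solution operator of
$$r_t=-r_{xxx}+6(qr)_x.\tag{4.1}$$

**Theorem 4.1.** *For every $s$ there is $m$ such that, uniformly for $\|q_0\|_m\le R$ and $t\ge0$,*
$$\|dS_t(q_0)r\|_s\lesssim\big(\langle t\rangle^{3/4}+t\|q_0\|_m\big)\|r\|_{W^{m,1}},\qquad\|dS_t(q_0)\partial r\|_s\lesssim\langle t\rangle^{3/2}\|r\|_m.$$

Linear growth does occur, as one sees by differentiating a soliton with respect to its speed.

We begin with a lemma from function theory. A *Herglotz function* is holomorphic with nonnegative imaginary part in the upper half-plane. The integral representation of such a function $F$ gives the following bounds for real $\lambda_0$ and $0<\eta\le\theta$:
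$$|F(z)|\lesssim\frac{\theta\,|F(\lambda_0+i\theta)|}{\operatorname{Im}z}\quad(|z-\lambda_0|\le4\theta),\qquad\int_{|\lambda-\lambda_0|\le3\theta}|F(\lambda+i\eta)|^2d\lambda\lesssim\frac{\theta^2}\eta|F(\lambda_0+i\theta)|^2.\tag{4.2}$$
Indeed, the part of its measure within $8\theta$ of $\lambda_0$ has mass $\lesssim\theta|F(\lambda_0+i\theta)|$, and the rest of $F$ is $O(|F(\lambda_0+i\theta)|)$.

**Lemma 4.2.** *Let $E_1,E_2$ be holomorphic vector functions on $|\zeta|\le\varrho$, where $\varrho\ge10$, with $|E_j(\bar\zeta)|=|E_j(\zeta)|\le e^{C_1\varrho}$. Suppose that*
$$\min(|E_1|,|E_2|)\le\sum_{l=1}^{10}|F_l|$$
*in the upper half-disc, where the $F_l$ are Herglotz functions with $|F_l(i)|\le1$. Then one of $E_1,E_2$ is bounded on $|\zeta|\le4$ by a constant depending only on $C_1$.*

*Proof.* The function $|F_l|^{1/2}$ has the harmonic majorant $\sqrt2\operatorname{Re}(F_l/i)^{1/2}$. Thus $F_l/(\zeta+i)^4$ is bounded in the Hardy space of exponent $1/2$, and its nontangential maximal function is bounded in $L^{1/2}$ [12, Ch. II]. If $F^*(r)$ is the supremum of $\sum|F_l|$ on the upper semicircle of radius $r$, it follows that
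$$\int_8^\infty F^*(r)^{1/2}r^{-2}\,dr\lesssim1.$$
Write $r=8e^\sigma$, with $0\le\sigma\le L=\log(\varrho/8)$. Call $\sigma$ *good* if $F^*(r)\le r^2$. The other values of $\sigma$ have measure at most an absolute constant $C_*$.

The functions $u_j=\log(1+|E_j|^2)$ are smooth, nonnegative and subharmonic. Let $n_j(\sigma)$ be the root mean square of $u_j$ on $|\zeta|=r$. Since $u_j\le3n_j(0)$ on $|\zeta|\le4$, it suffices to bound $\min_jn_j(0)$. We may assume this minimum exceeds a large absolute constant.

Subharmonicity gives $n_j'\ge0$ and
$$n_jn_j''\ge\frac1{2\pi}\int|\partial_\phi u_j|^2d\phi,$$
where $\phi$ is the polar angle. On a good circle, the sets $\{u_j>9(1+\sigma)\}$ are disjoint. Let $\phi_j$ be their angular measures, and put $\varepsilon=9(1+\sigma)/\min_jn_j$. If $\varepsilon\le1/2$, both sets are nonempty. Wirtinger's inequality for $(u_j-9(1+\sigma))^+$ then gives
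$$n_j''\ge\lambda_j^2n_j,\qquad\lambda_j=\frac{(1-\varepsilon)\pi}{\phi_j}\ge\frac14,\qquad\lambda_1+\lambda_2\ge2(1-\varepsilon).$$

The function $n_j'+n_j/4$ is nondecreasing. As long as $\varepsilon\le1/2$, its logarithmic derivative is at least $1/4$ at good points, so $n_j(\sigma)\gtrsim n_j(0)e^{\sigma/4}$. By continuity, $\varepsilon\le\frac14e^{-\sigma/8}$ on all of $[0,L]$.

Let $\sigma_0=C_*+1$. If $L\le\sigma_0+1$, the lemma is immediate. Otherwise $n_j'(\sigma_0)\ge n_j(0)/16$. For $\sigma\ge\sigma_0$, the derivative $(\log n_jn_j')'=n_j'/n_j+n_j''/n_j'$ is nonnegative, and it is at least $2\lambda_j$ at good points. Hence
$$(n_1n_1'n_2n_2')(L-1)\gtrsim n_1(0)^2n_2(0)^2e^{4L}.$$
By convexity, $n_j'(L-1)\le n_j(L)\lesssim e^L$. The left side is therefore $O(e^{4L})$, and so $n_1(0)n_2(0)\lesssim1$. ∎

By density, it suffices to prove Theorem 4.1 for Schwartz $q_0$ and $r$, and we may take $s\ge3$. We recall the standard spectral objects [7, 21].

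For nonreal $z$, choose $\operatorname{Im}\sqrt z>0$. Let $\psi_\pm$ be the Jost solutions of
$$-\psi''+q\psi=z\psi,\qquad\psi_t=(2q+4z)\psi'-q'\psi,\tag{4.3}$$
with $\psi_\pm\sim e^{\pm i\sqrt z(x+4zt)}$ as $x\to\pm\infty$. The Wronskian $\mathcal W=\psi_+\psi_-'-\psi_+'\psi_-$ is independent of $x$ and $t$. Put
$$m_\pm=\pm\frac{\psi_\pm'}{\psi_\pm},\qquad g=\frac{\psi_+\psi_-}{\mathcal W},\qquad\mathcal N_\pm=\pm\int_x^{\pm\infty}|\psi_\pm|^2.$$
Integration by parts and the Sobolev inequality on a half-line give
$$\mathcal N_\pm\operatorname{Im}z=|\psi_\pm|^2\operatorname{Im}m_\pm,\qquad|\mathcal W|\ge2|\operatorname{Im}z|\sqrt{\mathcal N_+\mathcal N_-},\qquad|\psi_\pm|^2+|\psi_\pm'|^2\lesssim\langle z\rangle^2\mathcal N_\pm.\tag{4.4}$$
If $\phi$ is a product of two solutions of (4.3), then $\phi'$ solves (4.1), and
$$\mathcal J\phi=-4z\phi',\qquad\mathcal J=\partial^3-4q\partial-2q'.\tag{4.5}$$

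Define $G_\pm=\psi_\pm(x,t)\psi_\mp(y,0)/\mathcal W$ and $\Pi=G_+G_-=g(x,t)g(y,0)$. The difference $G_+-G_-$ is entire in $z$, because it solves (4.3) with constant Cauchy data at $(y,0)$. For $f\in C_c^\infty(\mathbb R)$ with compactly supported almost analytic extension $\tilde f$, let
$$\mathcal K_f(x,t;y)=\frac1\pi\iint\bar\partial\tilde f\;G_+^2=\frac1\pi\iint\bar\partial\tilde f\;(2\Pi-G_-^2),\qquad\mathcal T_fr=-2\partial_x\!\int\mathcal K_f\,r(y)\,dy.\tag{4.6}$$
Thus $\mathcal K_f$ is the jump of $G_+^2/(2\pi i)$ across the real axis, tested against $f$. It does not depend on the extension.

Fix a smooth $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\Lambda$ run through the numbers $2^j\Lambda_0$, $j\ge0$, where $\Lambda_0$ is a large constant. Put $f_{\Lambda_0}=\chi(\lambda/\Lambda_0)$, and $f_\Lambda=\chi(\lambda/\Lambda)-\chi(2\lambda/\Lambda)$ for $\Lambda>\Lambda_0$. There is no jump below the spectrum, so for $\Lambda>\Lambda_0$ we discard the part of $f_\Lambda$ on the negative axis. With a large constant $C$, set
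$$\ell=C\Lambda^2\langle t\rangle,\qquad\eta=(\Lambda\ell)^{-1}.$$

For $\kappa>0$ let $\Psi_\pm=(\kappa^{1/2}\psi_\pm,\kappa^{-1/2}\psi_\pm')^{\mathsf T}$. The Weyl matrix
$$\mathbf M=\frac{\Psi_+\Psi_-^{\mathsf T}+\Psi_-\Psi_+^{\mathsf T}}{2\mathcal W}$$
is a matrix Herglotz function with a real, positive semidefinite measure $\mathbf m$. For $\operatorname{Im}z>0$,
$$H:=i+\operatorname{tr}\mathbf M=\frac{(m_++i\kappa)(m_-+i\kappa)}{\kappa(m_++m_-)},\qquad\frac{|\Psi_+||\Psi_-|}{|\mathcal W|}\le|H|.\tag{4.7}$$
The subscript $x$ on these objects refers to the point $(x,t)$ and a value of $\kappa$ to be chosen. The subscript $y$ refers to $(y,0)$ and $\kappa=1$. By (4.4), $|\mathbf M_y(i)|\lesssim1$.

Either of the two integrands in (4.6) may be exponentially large in $t$. The next lemma shows that on each interval of length $\eta$ one of them is not.

**Lemma 4.3.** *Let $|x-y|\le\ell$, $\lambda_0\in[-3\Lambda,3\Lambda]$ and $\eta\le\kappa^2\le1/\eta$. Put $z_0=\lambda_0+i\eta$, $\Theta=|H_x(z_0)H_y(z_0)|^{1/2}$ and $\mathbf G_\pm=\Psi_\pm(x,t)\Psi_\mp(y,0)^{\mathsf T}/\mathcal W$. Then, for one choice of sign,*
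$$|\mathbf G_\pm(z)|\lesssim\Theta\,\eta/|\operatorname{Im}z|\qquad\text{for all nonreal }z\text{ with }|z-\lambda_0|\le4\eta.$$

*Proof.* We have $\Psi_\pm(x,t)=\mathbf T\Psi_\pm(y,0)$, where the transfer matrix $\mathbf T$ is entire and real on $\mathbb R$. Gronwall's inequality for (4.3) gives $|\mathbf T|\le e^{C/\eta}$ on $|z-\lambda_0|\le3$. Moreover,
$$\mathbf G_\pm=\mathbf T(\mathbf M_y\pm\mathbf J),\qquad\mathbf M_x=\mathbf T\mathbf M_y\mathbf T^{\mathsf T},$$
with a constant matrix $\mathbf J$. Stieltjes inversion gives $d\mathbf m_x=\mathbf T\,d\mathbf m_y\mathbf T^{\mathsf T}$. By the Cauchy–Schwarz inequality,
$$\frac{|\mathbf T\,d\mathbf m_y|}\Theta\le\frac{\operatorname{tr}d\mathbf m_x}{2|H_x(z_0)|}+\frac{\operatorname{tr}d\mathbf m_y}{2|H_y(z_0)|}.$$
Define
$$\mathbf S(z)=\frac1\Theta\int_{|\lambda-\lambda_0|\le2}\Big(\frac1{\lambda-z}-\operatorname{Re}\frac1{\lambda-z_0}\Big)\mathbf T(\lambda)\,d\mathbf m_y(\lambda).$$
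Each of its four entries is then a difference of two Herglotz functions of modulus at most $1$ at $z_0$.

Since $(\mathbf T(z)-\mathbf T(\lambda))/(z-\lambda)$ is entire, $E_\pm=\mathbf G_\pm/\Theta-\mathbf S$ is holomorphic on $|z-\lambda_0|<2$. As $\Theta\ge1$ and $|\mathbf M_y(i)|\lesssim1$, it is bounded by $e^{C'/\eta}$ on $|z-\lambda_0|\le1$.

By (4.7), $|\mathbf G_+||\mathbf G_-|\le|H_xH_y|$. Hence, in the upper half-plane,
$$\min_\pm|E_\pm|\le|\mathbf S|+\frac{|H_x|}{|H_x(z_0)|}+\frac{|H_y|}{|H_y(z_0)|}.$$
Apply Lemma 4.2 with $\zeta=(z-\lambda_0)/\eta$, and bound $\mathbf S$ by (4.2). ∎

Fix an integer $l\ge s$, to be chosen in terms of $s$. Let $Q=\sum_{j\le2l+1}|\partial^jq(\cdot,t)|$, and let $\mathcal MQ$ be its Hardy–Littlewood maximal function. With a large absolute constant $C_2$, define
$$\theta=\eta+C_2\mathcal MQ(x)\quad\text{if }\Lambda=\Lambda_0,\qquad\theta=\eta+\Lambda^{-l}\mathcal MQ(x)\quad\text{if }\Lambda>\Lambda_0.$$
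Then $\theta\ll\Lambda$ when $\Lambda_0$ is large.

**Lemma 4.4.** *If $\lambda\in\operatorname{supp}f_\Lambda$, $z=\lambda+i\theta$ and $\kappa=|z|^{1/2}$, then $|H_x(z)|\lesssim1$.*

*Proof.* We estimate $m_+$ and write $\psi=\psi_+$. The argument for $m_-$ is symmetric.

Suppose first that $\Lambda>\Lambda_0$. Lenard's recursion $P_0=1$, $-4P_{j+1}'=\mathcal JP_j$ defines differential polynomials in $q$ [19]. The function $\gamma=\sum_{j\le l}P_j\lambda^{-j}$ satisfies $(\mathcal J+4\lambda\partial)\gamma=O(\Lambda^{-l}Q)$. For large $\Lambda_0$,
$$I:=\gamma|\psi'|^2-\gamma'\operatorname{Re}(\psi'\bar\psi)+\big(\tfrac12\gamma''+(\lambda-q)\gamma\big)|\psi|^2\approx|\psi'|^2+\kappa^2|\psi|^2.$$
Differentiation gives
$$I'=\tfrac12|\psi|^2(\mathcal J+4\lambda\partial)\gamma+O(\theta|\psi\psi'|)=O\big((\Lambda^{-l}Q+\theta)I/\kappa\big).$$
So $I\approx I(x)$ on $[x,x+\kappa/\theta]$. Integrating $|\psi'|^2$ by parts, we find
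$$\frac\kappa\theta I(x)\lesssim\int_x^\infty I\lesssim\kappa^2\mathcal N_++\frac{I(x)}\kappa.$$
The last term is absorbed, since $\theta\ll\kappa^2$. By (4.4), $|m_+|^2+\kappa^2\lesssim\kappa\operatorname{Im}m_+$. Now (4.7) gives the claim.

Suppose next that $\Lambda=\Lambda_0$. The functions $U_\pm=\psi'\mp i\sqrt z\,\psi$ satisfy $U_\pm'=\mp i\sqrt z\,U_\pm+q\psi$. For $\varrho=|U_-/U_+|$, as long as $\varrho\le5$,
$$\varrho'\le-2\varrho\operatorname{Im}\sqrt z+18|q|/\kappa,\qquad(\log|U_+|)'\ge-3|q|/\kappa.$$
Assume that $\varrho(x)<4$, and consider the interval $[x,x+C_3\kappa/\theta]$ with $C_3=C_2/100$. On it $\int|q|/\kappa\le1/50$, so $\varrho\le5$ and $|U_+|\ge|U_+(x)|/2$ throughout. Since $2\kappa\operatorname{Im}\sqrt z\ge\theta$, we have $\varrho\le4e^{-C_3/2}+\frac{18}{50}<\frac12$ on its second half. There $|\psi|\gtrsim|U_+(x)|/\kappa$, and so
$$\theta\mathcal N_+\gtrsim C_3|U_+(x)|^2/\kappa.$$
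But (4.4) gives $\theta\mathcal N_+\le|\psi\psi'|(x)\lesssim|U_+(x)|^2/\kappa$. Both implicit constants are absolute, so this is a contradiction for large $C_2$.

Thus $\varrho(x)\ge4$, which implies $|m_+-i\sqrt z|\le\frac23\kappa$. Again (4.7) gives the claim. ∎

*Proof of Theorem 4.1.* Let $f=f_\Lambda$ and $1\le j\le s+1$. The letter $\nu$ denotes exponents depending only on $s$. Put $\partial^{-1}r=-\int_x^\infty r$ and $\|r\|_*=\|r\|+\|\partial^{-1}r\|_{L^\infty}$.

*Step 1: the region $|x-y|\le\ell$.* Take a maximal $\theta$-separated set of points $\lambda_J\in\operatorname{supp}f$. Let $J=[\lambda_J-3\theta,\lambda_J+3\theta]$ and $z_J=\lambda_J+i\theta$. On $J$ we use $\kappa=|z_J|^{1/2}$. By a partition of unity, split $f$ into bumps supported in intervals $[\lambda_0-\eta,\lambda_0+\eta]$, each contained in some $J$.

For solutions $\psi,\tilde\psi$ of (4.3) with $|z-\lambda_0|\le4\eta$, we have
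$$|\partial_x^j(\psi\tilde\psi)|\lesssim\Lambda^j|\Psi||\tilde\Psi|.$$
Indeed, $\partial_x^j(\psi\tilde\psi)$ is a combination of $\psi\tilde\psi$, $(\psi\tilde\psi)'$ and $\psi'\tilde\psi'$, with coefficients polynomial in $z,q,q',\dots$. The first coefficient has no constant term, and $|z|+Q(x)\lesssim\kappa^2\lesssim\Lambda$.

Each bump has an extension supported in $|z-\lambda_0|\le4\eta$ whose $\bar\partial$-derivative is $O(\eta^{-3}|\operatorname{Im}z|^2)$. Use the first formula in (4.6) if Lemma 4.3 gives the sign $+$, and the second otherwise. Bound the term $\Pi$ by (4.7) and (4.2). The bump then contributes $O(\Lambda^j\eta\,\Theta^2)$ to $\partial_x^j\mathcal K_f$. Summing, and using the Schwarz–Pick lemma to compare nearby values of $|H|$, we get
$$|\partial_x^j\mathcal K_f|\lesssim\Lambda^j\sum_J\int_J|H_xH_y|(\lambda+i\eta)\,d\lambda.$$

Apply (4.2) to $H_x$ and to $H_y-\operatorname{Re}H_y(z_J)$. By Lemma 4.4,
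$$\int_J|H_xH_y|\lesssim\frac\theta\eta\;\theta\operatorname{Im}H_y(z_J)+\Big(\frac\theta\eta\Big)^{1/2}\theta\,|H_y(z_J)|.$$
Since $|H_y(i)|\lesssim1$, the integral representation of $H_y$ gives
$$\sum_J\theta\operatorname{Im}H_y(z_J)\lesssim\Lambda^3,\qquad\sum_J\theta|H_y(z_J)|\lesssim\Lambda^3\log(1/\eta).$$
Choosing $l=s+8$, we obtain
$$|\partial_x^j\mathcal K_f|\lesssim\Lambda^{s+4}\big(\theta/\eta+\log^2\eta\big)\lesssim\Lambda^{-1}\langle t\rangle\,\mathcal MQ(x)+\Lambda^\nu\langle t\rangle^{1/10}.\tag{4.8}$$

*Step 2: the region $|x-y|>\ell$.* For $|z|\le4\Lambda$ and $0<|\operatorname{Im}z|\le1$, call a quantity *tame* if it is $O((\Lambda/|\operatorname{Im}z|)^\nu)$, uniformly in $t$. With $c=1+\sup|q|$, put
$$\tilde{\mathcal N}_\pm=\pm\int_x^{\pm\infty}\big(|\psi_\pm'|^2+(q+c)|\psi_\pm|^2\big)=(\operatorname{Re}z+c)\mathcal N_\pm\mp\operatorname{Re}(\psi_\pm'\bar\psi_\pm).$$
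Equations (4.3) imply
$$\partial_t|\psi|^2=\partial_x\big(4|\psi'|^2+(8\operatorname{Re}z-2q)|\psi|^2\big),$$
and hence $|\partial_t\tilde{\mathcal N}_\pm|\lesssim\Lambda^2|\partial_x\tilde{\mathcal N}_\pm|$. For $\pm(x-y)\ge\ell$ it follows that
$$\tilde{\mathcal N}_\pm(x,t)\le\tilde{\mathcal N}_\pm(y,0),\qquad\tilde{\mathcal N}_\mp(y,0)\le\tilde{\mathcal N}_\mp(x,t).$$
Also $\mathcal N_\pm\le\tilde{\mathcal N}_\pm\lesssim\Lambda^2\mathcal N_\pm$. By (4.4), the supremum of $|\partial_x^jG_\pm^2|$ on $\pm(x-y)>\ell$ is tame, and so are its integrals there in $x$ and in $y$. These kernels thus have tame norms from $L^1$ to $L^2$ and from $L^2$ to $L^2$.

It remains to treat $\partial^jg(x,t)\int_{x+\ell}^\infty g(y,0)r(y)\,dy$. Let $\mathcal G$ be the Green function of $-\partial^2+q$ at a fixed time, and let $\mathcal G_0$, $g_0$ correspond to $q=0$. Both $|g|$ and $\|\mathcal G(x,\cdot)\|^2=\operatorname{Im}g/\operatorname{Im}z$ are tame. Apply Schur's test to
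$$g-g_0=-\int\mathcal G_0(x,y)\mathcal G(x,y)q(y)\,dy,\qquad g'=-\int\mathcal G(x,y)^2q'(y)\,dy.$$
Together with (4.5), this shows that $\|g-g_0\|_{s+1}$ is tame. As $g_0$ is constant in $y$, the remaining term has $L^2$ norm at most a tame multiple of $\min(\|r\|_{L^1},\|r\|_*)$.

Choose $\tilde f$ supported in $|\operatorname{Im}z|\le1$ with $|\bar\partial\tilde f|\lesssim|\operatorname{Im}z|^\nu$. The whole region then contributes $O(\Lambda^\nu\min(\|r\|_{L^1},\|r\|_*))$ to $\|\mathcal T_fr\|_s$.

*Step 3: summation.* We have $\|\mathcal MQ\|\lesssim\|q_0\|_m$. Thus (4.8) and Step 2 give
$$\|\mathcal T_fr\|_s\lesssim\big(\Lambda^{-1}\langle t\rangle\|q_0\|_m+\Lambda^\nu\langle t\rangle^{3/5}\big)\|r\|_{L^1},\qquad\|\mathcal T_fr\|_s\lesssim\Lambda^\nu\langle t\rangle^{3/2}\|r\|_*.\tag{4.9}$$

Let $\mathcal R=-\frac14\mathcal J\partial^{-1}$. It preserves the Schwartz class, and
$$-4\partial^{-1}\mathcal Rr=r'-2q\,\partial^{-1}r-2\partial^{-1}(qr).$$
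Hence $\|\mathcal R^nr\|_*\lesssim\|r\|_{2n}+\|r\|_*$ when $m$ is large in terms of $n$.

If $\operatorname{supp}f\subset(0,\infty)$, then $\mathcal K_f$ and its $y$-derivatives are bounded in $y$ and tend to zero as $y\to-\infty$, by the Jost asymptotics and the Riemann–Lebesgue lemma. Integration by parts and (4.5) give $\mathcal T_{\lambda f}r=\mathcal T_f\mathcal Rr$. For $\Lambda>\Lambda_0$, apply the second bound in (4.9) to the cutoff $(\Lambda/\lambda)^nf_\Lambda$, with $n=6\nu+6$. For all $\Lambda$ we get
$$\|\mathcal T_{f_\Lambda}r\|_s\lesssim\Lambda^{-5\nu-6}\langle t\rangle^{3/2}(\|r\|_{2n}+\|r\|_*).$$
Summing this gives the second bound of the theorem for the operator $\sum_\Lambda\mathcal T_{f_\Lambda}$. The first follows from (4.9) and
$$\min\big(\Lambda^\nu\langle t\rangle^{3/5},\ \Lambda^{-5\nu-6}\langle t\rangle^{3/2}\big)\le\Lambda^{-1}\langle t\rangle^{3/4}.$$

*Step 4: identification of the sum.* Each $\mathcal T_{f_\Lambda}r$ solves (4.1), and the series converges in $H^s$ locally uniformly in $t$. By uniqueness for (4.1), it remains to find its value at $t=0$.

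The partial sums correspond to $f=\chi(\lambda/\Lambda)$. Use the extension $\tilde\chi(z/\Lambda)$, where $\tilde\chi=1$ near $0$. At $t=0$ and for large $|z|$, the Jost asymptotics give
$$|G_\pm|^2\lesssim|z|^{-1}e^{-2|x-y|\operatorname{Im}\sqrt z}\quad\text{for }\pm(x-y)>0,\qquad z\Pi\to-\tfrac14\ \text{ uniformly}.$$
By (4.6) and dominated convergence, $\mathcal K_f\to\frac12\mathbf 1_{x<y}$ boundedly. So $\mathcal T_fr\to r$ in distributions. ∎

## 5. Justification of the Camassa–Holm Approximation

We return to the notation of Section 3. For $0\le\tau\le1/h$ and $q$ in a bounded subset of $H^m$, Theorem 4.1 gives
$$\|dS_\tau(q)f\|_s\lesssim\big(\langle\tau\rangle^{3/4}+\tau\|q\|_m\big)\|f\|_{Z^m}.\tag{5.1}$$

**Proposition 5.1.** *For both equations and $0\le\tau\le T/(2h)$,*
$$\|V(\tau)-S_\tau q_0\|_s\lesssim hA\langle\tau\rangle^2,\tag{5.2}$$
$$\|V(\tau)-S_\tau q_0+2k_4h\tau X_5(S_\tau q_0)\|_s\lesssim hB(1+B)\big(\langle\tau\rangle^{3/4}+A\tau+h\tau^2\big).\tag{5.3}$$

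*Proof.* Fix $\tau$ and put $U(\sigma)=S_{\tau-\sigma}W(\sigma)$ for $0\le\sigma\le\tau$. The KdV integrals give $U=O_m(A)$. We have
$$U_\sigma=dS_{\tau-\sigma}(W)\,[W_\sigma-X_3(W)].$$
Insert (3.2), and recall that $dS$ maps $X_j(W)$ to $X_j(U)$. By (5.1),
$$U_\sigma=-2k_4hX_5(U)+O_{s+5}(h^2A\langle\tau\rangle).\tag{5.4}$$
Integrating (5.1) along the segment from $q_0$ to $W(0)$ and using (3.3), we get
$$\|U(0)-S_\tau q_0\|_{s+5}\lesssim hB(1+B)(\langle\tau\rangle^{3/4}+A\tau).$$
Hence $U(\sigma)-S_\tau q_0=O_{s+5}(hB(1+B)\langle\tau\rangle)$. Replacing $X_5(U)$ by $X_5(S_\tau q_0)$ in (5.4) therefore costs $O_s(h^2B(1+B)\langle\tau\rangle)$. Integrate in $\sigma$. Since $U(\tau)=W(\tau)$, the first bound in (3.3) gives (5.3).

For (5.2), take $U(\sigma)=S_{\tau-\sigma}V(\sigma)$. By Lemma 3.1,
$$V_\sigma-X_3(V)=-2k_4hX_5(V)+h^2\alpha X_7(V)+O_{Z^m}(hA).$$
So both $U_\sigma$ and $U(0)-S_\tau q_0$ are $O_s(hA\langle\tau\rangle)$. ∎

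We can now prove the main result, in the original variables.

**Theorem 5.2.** *For every $s\ge0$ there is $N$ with the following property. Let $M,R>0$ and $\|w_0\|_{H^N}\le R$. There are $T,\delta_1,C>0$, depending only on $s,M,R$, such that for*
$$0<\delta\le\delta_1,\qquad0<\epsilon\le M\delta^2,$$
*the solutions of (1.1), (1.3), (1.4) exist on $[0,T\delta^{-4}]$ and have $H^s$ norm at most $C$ there. On this interval the following hold.*

*(i) Without any further assumption, $\|u(t)-w(t)\|_{H^s}\le C\delta^4t\,(1+\delta^2t)$.*

*(ii) If $w_0\in W^{N,1}$, then*
$$\|u(t)-w(t)\|_{H^s}\le C(1+\|w_0\|_{W^{N,1}})^2\,\delta^4t.$$

*(iii) If $0\ne w_0\in W^{N,1}$, there is $c>0$, independent of $\epsilon,\delta,t$, such that*
$$\|u(t)-w(t)\|_{L^2}\ge c\,\delta^4t\qquad\text{for }\epsilon\le c\delta^2,\quad c^{-1}\delta^{-2}\le t\le c\,\delta^{-4}.$$

*Proof.* By approximation and continuous dependence we may take $w_0$ in the Schwartz class. Normalize as in Section 2, so that $A$ and $B$ carry the factor $\epsilon/\delta^2\le M$.

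For the IB equation, $u=a+O_s(hA)$. Apply Proposition 5.1 to both equations and subtract. The term $S_\tau q_0$ cancels, and we obtain
$$\|u-w\|_s\lesssim h\langle\tau\rangle\min\big(A\langle\tau\rangle,\ B(1+B)\big).\tag{5.5}$$
Since $h\tau=\delta^4t/2$, dividing by $\epsilon/\delta^2$ proves (i) and (ii) for $\tau\ge1$.

Now let $\tau\le1$. We have $v=F-2b=u+\frac h2u^2+O_{s+1}(h^2A)$, so
$$u_t+u_x+h(uu_x+\tfrac12u_{xxx})=O_s(h^2A).$$
The same holds for $w$. Using (5.5) with $s+3$ in place of $s$, we find $(\partial_t+\partial_x)(u-w)=O_s(h^2A)$. Since $u(0)=w(0)$, this gives (i) and (ii) for $\tau\le1$.

For (iii), recall that the two values of $k_4$ differ by $1/4$. For fixed $w_0\neq0$ we have $B\approx A\approx\|\partial^5q_0\|$. For $\tau\ge1$, (5.3) gives
$$\|u-w\|\ge\tfrac32h\tau\|X_5(S_\tau q_0)\|-CAh\tau\big(\tau^{-1/4}+A+h\tau\big).$$
Conservation of $\int\rho_5$ gives $\|X_5(S_\tau q_0)\|\ge\|\partial^5q_0\|-CA^{3/2}$. The first term therefore dominates when $A$, $\tau^{-1}$ and $h\tau$ are small, which is the stated range. ∎

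**Remark 1.** In this regime $\delta^4\approx\epsilon^2+\delta^4$, so (ii) is the estimate (1.5). The error tends to zero whenever $t=o(\delta^{-4})$. By (iii), it stays bounded away from zero at $t=c\delta^{-4}$, for every nonzero profile and every sufficiently small fixed ratio $\epsilon/\delta^2$. Neither the rate nor the time scale of the approximation can thus be improved.

Since the constants are uniform, scaling gives a result for larger $\epsilon$.

**Corollary 5.3.** *Let $w_0\in H^N\cap W^{N,1}$. There are $T,\delta_1,C>0$ such that, for $\delta^2\le\epsilon\le\delta\le\delta_1$, the solutions exist on $[0,T(\delta/\epsilon)^4]$ and satisfy there*
$$\|u(t)-w(t)\|_{L^2}\le C(\epsilon/\delta)^4t.$$
*In particular, if $\epsilon=o(\delta^{4/3})$, the error tends to zero on $[0,T'/\epsilon]$ for every $T'$.*

*Proof.* Let $\tilde\delta=(\epsilon^2/\delta)^{1/3}\le\delta^{1/3}$ and $L=\tilde\delta/\delta\ge1$. The functions $L^{-1/2}u(x/L,t/L)$ and $L^{-1/2}w(x/L,t/L)$ solve the same problems with parameters $(\tilde\delta^2,\tilde\delta)$. This scaling preserves the $L^2$ norm, does not increase the $H^N$ norm, and multiplies the $W^{N,1}$ norm by at most $L^{1/2}$. By Theorem 5.2(ii), the error is at most $CL^2\tilde\delta^4t=C(\epsilon/\delta)^4t$ for $Lt\le T\tilde\delta^{-4}$. This range contains the stated interval. ∎

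**Remark 2.** Two questions are left open. For data in $H^N$ alone, we obtain existence up to $T\delta^{-4}$ but convergence only for $t=o(\delta^{-3})$. For $\delta^{4/3}\lesssim\epsilon\le\delta$, we do not improve the time scale $1/\epsilon$ of [8].

## 6. The Nonlocal Wave Equation

As in [8], let $\beta$ be even, with
$$\int\beta=1,\qquad\int X^2\beta=2,\qquad\int X^4|\beta|<\infty,\qquad\hat\beta(\eta)\approx\langle\eta\rangle^{-r}\ \text{ for some }r\ge2.$$
We assume in addition that $k=\hat\beta^{1/2}$ satisfies (2.1). This means that the symbol is smooth and that nonzero frequencies have group speed less than the long-wave speed.

**Theorem 6.1.** *Under these assumptions, Theorem 5.2(i), (ii) and Corollary 5.3 hold with (1.2) in place of (1.1), with $N$ and the constants depending also on $\beta$. Part (iii) holds if $\int X^4\beta\ne36$.*

*Proof.* After normalization, (1.2) is the system $u_t=-\Omega v$, $v_t=-\Omega(u+hu^2)$ with the new symbol $k$. Apart from (2.1), Sections 2, 3 and 5 used three properties of $k_{IB}$.

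First, local existence used that $\Omega$ is bounded for fixed $\delta$. This holds because $r\ge2$. Second, (2.4) used that $1/k$ grows at most polynomially. This follows from ellipticity, at the cost of increasing $N$. Third, the lower bound used $k_4\ne5/8$, and now $k_4=\frac1{48}\int X^4\beta-\frac18$. ∎

**Remark 3.** The assumptions hold for $\hat\beta=(1+2\eta^2/r)^{-r/2}$ with any $r\ge2$. Indeed, $-2/e<(\eta k)'<1$ for $\eta\ne0$, and $(\eta k)'\to0$ at infinity. The case $r=2$ is the IB equation.

## 7. The BBM and KdV Approximations

Finally we consider the BBM and KdV equations in the forms used in [8]:
$$w_t+w_x+\epsilon ww_x-\tfrac34\delta^2w_{xxx}-\tfrac54\delta^2w_{xxt}=0,\tag{7.1}$$
$$w_t+w_x+\epsilon ww_x+\tfrac12\delta^2w_{xxx}=0.\tag{7.2}$$

**Theorem 7.1.** *Theorems 5.2 and 6.1 and Corollary 5.3 remain true when (1.3) is replaced by (7.1) or (7.2). For (7.2), the condition for the lower bound in Theorem 6.1 becomes $\int X^4\beta\ne6$.*

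*Proof.* In both cases (1.4) gives (2.4) without the term $\frac38(w_0')^2$. The estimates for $u$ are therefore unchanged.

The normalized BBM equation is $w_t+\Omega w+\frac h2\mathcal Q\partial(w^2)=0$, with $k=k_{CH}$. Thus (2.6) holds with
$$\mathcal P_0=-\partial^5p_2a-\tfrac58\partial^3\mathcal Q(a^2).$$
In Step 4 of Proposition 2.2, the term $(c-1)\Omega f$ becomes $hw\,\mathcal Q\partial f$. It is estimated in the same way, because $\mathcal Q\partial$ is skew and uniformly of order one. Sections 3 and 5 then apply as written.

For the KdV equation, $V=S_\tau q_0$ exactly, so Proposition 5.1 holds with $k_4=0$. The lower bound then requires $k_4\neq0$ for the wave equation, which is the stated condition. ∎
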